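\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\gen}{\mathrm{gen}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\AF}{AF}

\title[The Borel and genuine Adams spectral sequences for $p$-groups]{The Borel and genuine equivariant Adams spectral sequences for finite $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

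\begin{abstract}
We extend Ma's comparison of the Borel and genuine $C_2$-equivariant Adams spectral sequences to all elementary abelian $p$-groups, at all primes. For the sphere of an actual representation, the two spectral sequences agree from $E_2$ on and split into shifted classical Adams spectral sequences. For a virtual representation, we give a sharp bound on the difference of the two filtrations and match their differentials. For every other finite $p$-group, the difference of the filtrations is unbounded, already in integer degrees.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec-intro}
Throughout, $p$ is any prime, $G$ is a finite $p$-group, and $\Sp$ is the $p$-complete sphere.

Let $V$ be a virtual real representation of $G$. The groups $\pi_*^G(S^V\wedge\Sp)$ are the target of the genuine Adams spectral sequence, which is based on Bredon homology with constant coefficients $\F$ (see \cite{hk} for $C_2$). By the Segal conjecture, they are also the target of Greenlees' Borel Adams spectral sequence \cite{gre}. We write $T^{\gen}$ and $T^h$ for the two Adams towers, and $T^{\cl}$ for the classical Adams tower of the fixed point spectrum.

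Ma \cite{ma} compared these spectral sequences for $G=C_2$. His main result \cite[Thm.~6.2]{ma} says that one gets the Borel $E_2$-term from the genuine one by raising the filtration of the negative cone by one, and then taking homology with respect to a component of $d_2$. He also transports longer genuine differentials to the Borel spectral sequence \cite[Thms.~6.3, 6.4]{ma}. These results have since been used to find Hurewicz images and arbitrarily long genuine differentials \cite{guo}. Their proofs rely on $\mathbb R$-motivic homotopy theory and on the freeness of the $C_2$-equivariant dual Steenrod algebra. Freeness already fails for $C_p$ with $p$ odd \cite{sw}, and we know of no such comparison for a group other than $C_2$.

Suppose that $G$ is elementary abelian of rank $n$. For $K\le G$, let $c(K)$ be the rank of $G/K$. Write $V=V^+-V^-$, where $V^+$ and $V^-$ have no common irreducible summand, and put
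\[d(V)=c(\ker V^-)\in\{0,\dots,n\}.\]
Given a tower $T$ of $G$-spectra, we form a new tower $\Delta_dT$ by raising the filtration of the part with isotropy $K$ by $\min(c(K),d)$, and we set $\Delta=\Delta_n$. Our main theorem (Theorem \ref{main}) says that, for $d=d(V)$, the marked maps below induce isomorphisms of spectral sequences from $E_2$ on:
\begin{equation}\label{zigzag}
\begin{aligned}
\xymatrix{
 & & \Delta T^{\cl}\ar[d]^{\sim} & & \\
T^{\gen}\ar[r] & \Delta_dT^{\gen}\ar[r]^{\sim} & \Delta T^{\gen}\ar[r]^{\sim} & \Delta T^h & T^h.\ar[l]_{\sim}
}
\end{aligned}
\end{equation}
It has the following consequences.
\begin{enumerate}
\item If $d(V)=0$, for instance in integer degrees, then the genuine and Borel spectral sequences are isomorphic from $E_2$ on. They are direct sums of shifted classical Adams spectral sequences, with
\[E_2^{s,t}\cong\bigoplus_{K\le G}\Ext_{\A}^{s-c(K),\,t-c(K)}\left(H^*B(G/K)^{V^K},\F\right)\]
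(Theorem \ref{positive}).
\item The Borel filtration of a homotopy class exceeds its genuine filtration by at most $d(V)$. For every value of $d(V)$ there are examples with equality (Theorem \ref{filtration}).
\item Apart from some of length at most $d(V)+1$, the nonzero differentials of the two spectral sequences correspond bijectively when counted by rank. Sources and targets move up by at most $d(V)$ (Theorem \ref{differentials}).
\item Ma's description of the Borel $E_2$-term holds whenever $d(V)\le1$. This covers all $V$ for $G=C_p$ (Theorem \ref{rankone}).
\end{enumerate}
The two-sided count in (3) goes beyond \cite{ma} even for $C_2$. The Borel half of (1) was known in two cases. For $C_2$ it is \cite[Thm.~4.2]{ma}. For $V=0$ the $E_2$-term is due to Adams, Gunawardena and Miller \cite[Thm.~1.6]{agm}, and Subramanian \cite{sub} has recently lifted their splitting to synthetic spectra.

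Section \ref{sec-background} sets up the towers. The tower $\Delta T$ is a modified Adams tower, of the kind that Ravenel used for the Segal conjecture \cite{rav}.

In Section \ref{sec-ext}, we will compute the $E_2$-term of the geometric fixed points of the Borel tower (Theorem \ref{colimit}). This replaces \cite[Lem.~6.1]{ma}. We deduce it from a theorem of \cite{agm} by local duality.

In Section \ref{sec-isotropy}, we will prove a vanishing theorem for the isotropy spectral sequences of the layers of the Adams towers (Theorem \ref{vanishing}). It is our substitute for knowing the equivariant dual Steenrod algebra.

In Section \ref{sec-lemma}, we will adapt the induced matching theorem of Bauer and Lesnick \cite{bl} to differentials (Lemma \ref{matching}).

In Section \ref{sec-genuine}, we will prove the main theorem and statements (1)--(4).

In Section \ref{sec-other}, we will show that the hypothesis on $G$ is necessary. Every other $p$-group has classes in integer degrees with genuine filtration at most $3$ and arbitrarily large Borel filtration (Theorem \ref{unbounded}).

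Section \ref{sec-rho} is independent of the rest. It gives a counterexample to the inequality in \cite[Conj.~7.7]{ma}.

\vskip.1in
\noindent\textbf{Notation:}
\begin{itemize}
\item Spectra are regarded as genuine $G$-spectra by inflation. Smash products are not completed.
\item $H$ is the mod $p$ Eilenberg--MacLane spectrum, and $H_G$ is the Eilenberg--MacLane $G$-spectrum of the constant Mackey functor $\F$. The fibers of their unit maps are $\overline H$ and $\overline{H_G}$.
\item $\Phi^KM$ is the geometric fixed point spectrum, with its Weyl group action.
\item $BG^V$ is the Thom spectrum $(S^V)_{hG}$.
\item $\A$ is the mod $p$ Steenrod algebra, $\Ext=\Ext_{\A}$, and $\E=\Ext^{*,*}(\F,\F)$.
\item In bidegree $(s,t)$, we call $s$ the filtration and $t-s$ the stem.
\end{itemize}

\section{Background}\label{sec-background}
\subsection{Towers}\hfill

A tower $Y$ is a diagram $\cdots\to Y_2\to Y_1\to Y_0$ in the $\infty$-category of spectra or of $G$-spectra, extended by $Y_s=Y_0$ for $s<0$. We denote the transition maps by $\lambda$, and put $\gr^sY=Y_s/Y_{s+1}$ and $Y(d)_s=Y_{s-d}$. The spectral sequence of $Y$ has $E_1^{s,t}(Y)=\pi_{t-s}\gr^sY$, where $\pi_*$ means $\pi_*^G$ for $G$-spectra. The filtration of $x\in\pi_*Y_0$ is the supremum of the $s$ for which $x$ lifts to $Y_s$.

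A map of towers $Y\to Z$ is an \emph{$E_2$-equivalence} if $Y_0\to Z_0$ is an equivalence and $E_2(Y)\to E_2(Z)$ is an isomorphism.

\begin{lem}\label{exactfil}
An $E_2$-equivalence preserves the filtration of every homotopy class.
\end{lem}

\begin{proof}
Let $y\in\pi_*Y_s$ lift $x$. Then $x$ lifts to $Y_{s+1}$ if and only if
\[y\in\lambda\pi_*Y_{s+1}+\ker(\pi_*Y_s\to\pi_*Y_0),\]
that is, if and only if the class of $y$ in $E_{s+2}$ is zero. An $E_2$-equivalence preserves and reflects this condition. Now use induction on $s$.
\end{proof}

A \emph{$d$-interleaving} is a pair of maps $f:Y\to Z$ and $g:Z\to Y(d)$ such that both $gf$ and $fg$ induce $\lambda^d$ on homotopy groups. In this case $f$ identifies $\pi_*Y_0$ with $\pi_*Z_0$, and raises filtrations by an amount between $0$ and $d$.

The Day convolution of two towers is
\[(I\otimes Y)_m=\operatorname*{colim}_{j+s\ge m}I_j\wedge Y_s.\]
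Its unit $\mathbf 1$ is the tower $\cdots\to*\to*\to S^0$, and $\mathbf 1(d)\otimes Y=Y(d)$. The complex $E_1(I\otimes Y)$ is the total complex of the first quadrant double complex
\begin{equation}\label{double}
\pi_{t-j-s}\left(\gr^jI\wedge\gr^sY\right),
\end{equation}
whose two differentials come from the connecting maps of $I$ and of $Y$.

\subsection{Equivariant Adams spectral sequences}\hfill

The ring spectrum $H_G$ is the connective cover of $F(EG_+,H)$. A homomorphism $q:G\to K$ therefore gives a canonical ring map $q^*H_K\to H_G$. In particular there is a ring map $H\to H_G$, which is an underlying equivalence. For a finite $G$-spectrum $X$, define
\begin{gather*}
T^{\cl}_s(X)=X\wedge\Sp\wedge\overline H^{\wedge s},\qquad
T^{\gen}_s(X)=X\wedge\Sp\wedge\overline{H_G}^{\wedge s},\\
T^h_s(X)=F\left(EG_+,T^{\gen}_s(X)\right)\simeq F\left(EG_+,T^{\cl}_s(X)\right).
\end{gather*}
There are maps $T^{\cl}(X)\to T^{\gen}(X)\to T^h(X)$. Each of these towers has the form $X\wedge T_G$, where $T_G$ is the corresponding tower for $S^0$. If $q:G\to K$ is a retraction onto a subgroup, then we have maps
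\begin{equation}\label{split}
q^*T_K\to T_G
\end{equation}
for all three towers. They are compatible with each other and restrict to equivalences of towers of $K$-spectra.

The Segal conjecture, in its form for $p$-groups \cite{car,mm}, says that $\Sp\to F(EG_+,\Sp)$ is an equivalence of $G$-spectra. (The inflation of $\Sp$ is the $p$-complete $G$-sphere, because the fixed points of the sphere are connective and of finite type.) So the three towers have the same zeroth term. We denote the resulting filtrations on $\pi_*^G(X\wedge\Sp)$ by $\AF^{\cl}$, $\AF^{\gen}$ and $\AF^h$.

On fixed points, $T^{\cl}(X)$ is the classical Adams tower of $X^G\wedge\Sp$, and
\begin{equation}\label{borel}
T^h_s(S^V)^G\simeq F\left(BG^{-V},\Sp\wedge\overline H^{\wedge s}\right).
\end{equation}
Thus $E_2(T^h(S^V))=\Ext(\F,H^*BG^{-V})$, and $\AF^h$ is the classical Adams filtration of maps from suspensions of $BG^{-V}$ to $\Sp$.

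\begin{lem}\label{geometric}
For every spectrum $Z$, the map $Z\wedge\Phi^GT^{\cl}_G\to Z\wedge\Phi^GT^{\gen}_G$ is an $E_2$-equivalence.
\end{lem}

\begin{proof}
The two towers are the canonical Adams towers of $Z\wedge\Sp$ based on $H$ and on $\Phi^GH_G$. The latter ring spectrum receives a ring map from $H$. It has $\pi_0=\F$, since the transfers from proper subgroups vanish in the constant Mackey functor. Hence $H\to H\wedge\Phi^GH_G$ is a split monomorphism. So the second tower has $H$-modules as layers, and its transition maps vanish in mod $p$ homology. Our map is therefore a map between two $H$-based Adams resolutions of the same spectrum.
\end{proof}

\subsection{The isotropy filtration}\hfill

From here to the end of Section \ref{sec-genuine}, $G$ is elementary abelian of rank $n$. Let $\mathcal F_j$ be the family of subgroups $K$ with $c(K)\ge j$, and let $I_j=(E\mathcal F_j)_+$. This is a tower with $I_0=S^0$ and $I_{n+1}=*$. Isotropy separation \cite[Ch.~V]{lms} gives a natural equivalence
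\begin{equation}\label{layers}
\left(\gr^jI\wedge M\right)^G\simeq\bigvee_{c(K)=j}\left(\Phi^KM\right)_{hG/K}.
\end{equation}

\begin{defn}
The isotropy complex of a $G$-spectrum $M$ is $C(M)=E_1(I\wedge M)$. Its $j$th cohomology group is denoted by $\HH^j(M)$, or by $\HH^j_G(M)$.

For $d\ge0$, let $I^{\le d}$ be obtained from $I$ by replacing $I_j$ with $*$ for $j>d$. For a tower $Y$ of $G$-spectra, put $\Delta_dY=I^{\le d}\otimes Y$ and $\Delta Y=I\otimes Y$.
\end{defn}

There are natural maps $Y=\Delta_0Y\to\Delta_1Y\to\cdots\to\Delta_nY=\Delta Y$.

\begin{lem}\label{formal}
Let $Y$ be a tower of $G$-spectra.
\begin{enumerate}
\item The map $Y\to\Delta_dY$ is part of a $d$-interleaving.
\item If $\HH^j(\gr^sY)=0$ for all $s$ and all $j>d$, then $\Delta_dY\to\Delta Y$ is an $E_2$-equivalence.
\item Let $Y\to Y'$ be an equivalence on zeroth terms. If $(\Phi^KY)_{hG/K}\to(\Phi^KY')_{hG/K}$ induces an isomorphism on $E_2$ for every $K$, then $\Delta Y\to\Delta Y'$ is an $E_2$-equivalence.
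\end{enumerate}
\end{lem}

\begin{proof}
(1) The maps $I_j\to S^0$ give $\mathbf 1\to I^{\le d}\to\mathbf 1(d)\to I^{\le d}(d)$. Both composites of two consecutive maps are $\lambda^d$. Convolve with $Y$.

(2) Let $M=\gr^sY$. The spectral sequence of the finite tower $(I_j\wedge M)_{j\ge d}$ has its $E_2$-term concentrated in $j=d$. Therefore
\[\pi_{*-d}^G(I_d\wedge M)\cong\ker\left(C^d(M)\to C^{d+1}(M)\right).\]
It follows that $E_1(I^{\le d}\wedge M)\to C(M)$ is a quasi-isomorphism. So the map of double complexes \eqref{double} is a quasi-isomorphism for each fixed $s$, and hence on total complexes.

(3) By \eqref{layers}, the map of double complexes is a quasi-isomorphism for each fixed $j$.
\end{proof}

\section{On a colimit of $\Ext$ groups}\label{sec-ext}
The goal of this section is the analogue of Lemma \ref{geometric} for the Borel tower.

Let $R=R_G=H^*BG$, and let $\LL$ be the set of lines in $G^*=\operatorname{Hom}(G,\F)$. Choose a generator of each line $\ell$. It defines a complex character $\omega_\ell$, whose Euler class $y_\ell\in R^2$ is the Bockstein of the generator. Put
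\[W=\bigoplus_{\ell\in\LL}\omega_\ell,\qquad e=e_G=\prod_{\ell\in\LL}y_\ell.\]
We have $W^G=0$, and $W^K\ne0$ for all proper subgroups $K$. Hence
\[\Phi^GM=\varinjlim_m\left(S^{mW}\wedge M\right)^G.\]
The action of $\A$ extends to $R[e^{-1}]$ by the Cartan formula. For all $m\in\mathbb Z$, the Thom isomorphism identifies $H^*BG^{mW}$ with the submodule $e^mR$, and the maps induced by $S^0\to S^W$ become the inclusions.

Our input is the following theorem.

\begin{thm}[{\cite[Thm.~1.1]{agm}}]\label{agm}
The vector space $\mathrm{St}_G=\F\otimes_{\A}\Sigma^nR[e^{-1}]$ is concentrated in degree $0$ and has dimension $p^{n(n-1)/2}$. The quotient map $\Sigma^nR[e^{-1}]\to\mathrm{St}_G$ induces an isomorphism on $\Tor^{\A}_{*,*}(\F,-)$.
\end{thm}

This computes $\Ext$ with $R[e^{-1}]$ in the first variable, whereas we need $e^{-m}R$ in the second. We pass from one to the other by local cohomology. For $L\subset\LL$, let
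\[\Gamma_L=\bigotimes_{\ell\in L}\left(R\to R[y_\ell^{-1}]\right)\]
be the stable Koszul complex, where the tensor product is over $R$ and each factor sits in cohomological degrees $0$ and $1$. It is a complex of $\A$-modules. It computes local cohomology at the ideal $(y_\ell:\ell\in L)$, so up to quasi-isomorphism we may replace $L$ by a subset which is a basis of its span. Now $R$ is free over the polynomial ring on the classes $y_\ell$ of a basis. Hence $\Gamma_{\LL}\otimes_Re^mR$ has cohomology only in degree $n$. For $m\ge0$, put
\[J_G(m)=\Sigma^nH^n\left(\Gamma_{\LL}\otimes_Re^mR\right).\]

\begin{lem}\label{duality}
The $\A$-module $J_G(m)$ is the graded dual of $e^{-m}R$. In particular, it is a union of finite submodules, and there is an isomorphism of $\E$-modules
\[\Ext\left(\F,e^{-m}R\right)\cong\Ext\left(J_G(m),\F\right).\]
\end{lem}

\begin{proof}
For $n=1$ we have $J_G(0)=\Sigma R[e^{-1}]/\Sigma R$. The projection onto its degree $0$ part is $\A$-linear by Theorem \ref{agm}. Taking tensor products gives an $\A$-linear residue map $J_G(0)\to\F$ for every $n$. The pairing
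\[e^{-m}R\otimes J_G(m)\to J_G(0)\to\F\]
is $\A$-linear by the Cartan formula. It is perfect for $m=0$, as one sees on monomials. Multiplication by $e^{m}$ on the first factor and by $e^{-m}$ on the second identifies the general pairing with that one, as a pairing of vector spaces. So $J_G(m)$ is dual to $e^{-m}R$, and in particular is bounded above and of finite type. Both $\Ext$ groups are isomorphic to $\Ext(\F\otimes J_G(m),\F)$ by adjunction.
\end{proof}

For a bounded complex $M$ of $\A$-modules, consider the multiplication map on hyper-$\Ext$ groups
\[\mu:\bigoplus_i\Ext^{i,0}(M,\F)\otimes\E^{s-i,t}\to\Ext^{s,t}(M,\F).\]
Call a sequence $(M_m)_{m\ge0}$ of such complexes \emph{asymptotically free} if
\begin{itemize}
\item $\Ext^{*,t}(M_m,\F)$ is finite-dimensional for all $m$ and $t$, and
\item for each $k$, the map $\mu$ for $M_m$ is bijective in all stems $t-s\le k$ once $m$ is large enough.
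\end{itemize}
The map $\mu$ is a natural transformation of cohomological functors. So this property is invariant under quasi-isomorphisms and cohomological shifts. By the five lemma, it satisfies two-out-of-three for short exact sequences.

\begin{lem}\label{free}
The sequence $(J_G(m))_m$ is asymptotically free.
\end{lem}

\begin{proof}
We use induction on $n$. For $n=0$ we have $J_G(m)=\F$, so let $n\ge1$. For disjoint subsets $L_1,L_2\subset\LL$, consider the sequence of complexes
\[M(L_1,L_2)=\Sigma^n\,\Gamma_{L_1}\otimes_Re^mR\left[y_\ell^{-1}:\ell\in L_2\right].\]
For $\ell\notin L_1\cup L_2$ there is a short exact sequence
\begin{equation}\label{koszul}
0\to M(L_1,L_2\cup\{\ell\})[-1]\to M(L_1\cup\{\ell\},L_2)\to M(L_1,L_2)\to0.
\end{equation}

Suppose first that $L_1\cup L_2=\LL$ and $L_2\ne\emptyset$. If some $\ell\in L_2$ lies in the span of $L_1$, then $y_\ell$ acts on the cohomology both invertibly and locally nilpotently, so the complex is acyclic.

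Otherwise $L_1$ is the set of all lines in a proper subspace of $G^*$. We can then write $G=K\times Q$ with $K\ne0$, so that this subspace is $Q^*$. The factors of $e$ indexed by $L_2$ have been inverted, so we may replace $e^m$ with $e_Q^m$. Let $k$ be the rank of $K$. The only cohomology group of $M(L_1,L_2)$ is
\begin{equation}\label{stratum}
\left(\Sigma^kR_K\otimes J_Q(m)\right)\left[y_\ell^{-1}:\ell\in L_2\right]\cong\Sigma^kR_K[e_K^{-1}]\otimes J_Q(m).
\end{equation}
To see the isomorphism, note that all lines in $K^*$ belong to $L_2$. For any $\ell\in L_2$ we have $y_\ell=y'+y''$, where $y'$ is the Bockstein of a nonzero element of $K^*$ and $y''$ is the Bockstein of an element of $Q^*$. Since $y''$ acts locally nilpotently, $y_\ell$ becomes invertible as soon as $y'$ does.

By Theorem \ref{agm} and induction on $\dim N$, the map $\Sigma^kR_K[e_K^{-1}]\otimes N\to\mathrm{St}_K\otimes N$ is a $\Tor$-isomorphism for every finite $\A$-module $N$. Passing to unions, the same holds for $N=J_Q(m)$. Since $\Ext(-,\F)$ is dual to $\Tor^{\A}(\F,-)$, the $\Ext$ of \eqref{stratum} is a sum of $\dim\mathrm{St}_K$ copies of the $\E$-module $\Ext(J_Q(m),\F)$. So $M(L_1,L_2)$ is asymptotically free by induction.

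Downward induction on $|L_1\cup L_2|$, using \eqref{koszul}, now shows that $M(L_1,L_2)$ is asymptotically free whenever $L_2\ne\emptyset$.

Next, $M(\emptyset,\emptyset)=\Sigma^ne^mR$ is of finite type and is concentrated in degrees greater than $m$. Its groups $\Ext^{s,t}$ are finite and vanish unless $0\le s<t-m$. So it is asymptotically free. Upward induction on $|L_1|$, using \eqref{koszul} again, gives the same for every $M(L_1,\emptyset)$. The case $L_1=\LL$ is the lemma.
\end{proof}

\begin{thm}\label{colimit}
For every finite $\A$-module $N$, the unit of $R$ induces an isomorphism
\[\Ext(N,\F)\xrightarrow{\cong}\varinjlim_m\Ext\left(N,e^{-m}R\right).\]
Consequently, for every spectrum $Z$, the map $Z\wedge\Phi^GT_G^{\cl}\to Z\wedge\Phi^GT_G^h$ is an $E_2$-equivalence.
\end{thm}

\begin{proof}
We may assume $n\ge1$ and, by the five lemma, $N=\F$. Consider the Borel Adams spectral sequence for $S^{mW}$ with $m\ge1$. Its $E_2$-term is $\Ext(\F,e^{-m}R)$. It converges conditionally, since the tower \eqref{borel} has trivial limit. By Lemmas \ref{duality} and \ref{free}, $E_2$ is finite in each bidegree, so the convergence is strong \cite[Thm.~7.1]{boa}. By the Segal conjecture and the tom Dieck splitting, the abutment is
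\[\bigoplus_{K\le G}\pi_*\left(\Sp\wedge B(G/K)^{mW^K}\right).\]
This is zero in negative degrees and is $\mathbb Z_p$ in degree $0$.

Fix $k\ge0$ and put $D^i=E_2^{i,0}$. By Lemmas \ref{duality} and \ref{free}, $D^*$ is finite-dimensional, and for large $m$ we have $E_2\cong D^*\otimes\E$ in stems at most $k$. The unit is a nonzero element of $D^0$. Let $i\ge0$ be maximal with $D^i\ne0$. Then $E_2^{s,t}$ vanishes for $t-s<-i$, so $D^i$ supports no differentials. It also vanishes for $t<0$, so $D^i$ receives no differentials. Thus $D^i$ survives in stem $-i$, which forces $i=0$. Moreover $D^0=E_\infty^{0,0}$ is a quotient of $\mathbb Z_p$, so it is spanned by the unit. Hence $\E\to\Ext(\F,e^{-m}R)$ is an isomorphism in stems at most $k$ for all large $m$. This proves the first assertion.

If $Z$ is finite, then
\[Z\wedge\Phi^GT^h_s(S^0)\simeq\varinjlim_mF\left(BG^{-mW},Z\wedge\Sp\wedge\overline H^{\wedge s}\right),\]
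and the map on $E_2$ is the one just considered, with $N=H^*Z$. The general case follows by taking filtered colimits in $Z$.
\end{proof}

\section{On the isotropy complex}\label{sec-isotropy}
We now verify the hypothesis of Lemma \ref{formal}(2) for the genuine and Borel towers. For $p=2$, the groups $\pi_*^G(S^V\wedge H_G)$ of an actual representation were computed by Holler and Kriz \cite{hok} and by Hausmann and Schwede \cite{hs}. The induction in Lemma \ref{onto} is that of \cite[Prop.~2.1]{hs}. Our observation is that it works at all primes for the following class of modules.

\begin{defn}
An $H_G$-module $M$ is split if for every $L\le G$ there are a retraction $q:G\to L$ and a map of $G$-spectra $q^*(M|_L)\to M$ which restricts to an equivalence of $L$-spectra.
\end{defn}

By \eqref{split}, the layers of $T^{\gen}_G$ and of $T^h_G$ are split. Restrictions of split modules to subgroups are split. If $M$ is split, then $\pi_*^GM\to\pi_*^LM$ is onto, and $G/L$ acts trivially on $\Phi^LM$. As $\Phi^LM$ is an $H$-module, it is then a wedge of suspensions of $H$ with trivial action.

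Let $\chi$ be a nontrivial irreducible real representation, with kernel $K$. Its dimension $\epsilon$ is $1$ for $p=2$ and $2$ for $p$ odd. The sphere $S^\chi$ has skeleta $S^0=S^\chi_0\subset\cdots\subset S^\chi_\epsilon=S^\chi$, with cofiber sequences
\begin{equation}\label{cells}
\Sigma^{i-1}G/K_+\to S^\chi_{i-1}\to S^\chi_i\to\Sigma^iG/K_+\qquad(1\le i\le\epsilon).
\end{equation}
Bredon homology with constant coefficients is the homology of the invariant cellular chains. For $S^\chi$ this complex has zero differential. So $\pi_*^G(S^\chi_i\wedge H_G)$ has a basis $u_0,\dots,u_i$, and for $i\ge1$ the last map of \eqref{cells} takes $u_i$ to $1\in\pi_0^KH_K$.

The same description shows that $\pi_*^G(S^\chi\wedge H_G)\to\pi_*^L(S^\chi\wedge H_G)$ is onto for all $L$. Indeed, if $L$ acts nontrivially on $\chi$, then the two complexes of invariants agree. If $L$ acts trivially, then the target is spanned by the fundamental class, which is $G$-invariant.

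\begin{lem}\label{onto}
Let $M$ be split, let $V$ be an actual representation, and put $N=S^V\wedge M$. For every $\chi$ as above and $1\le i\le\epsilon$, the map
\begin{equation}\label{top}
\pi_*^G\left(S^\chi_i\wedge N\right)\to\pi_*^G\left(\Sigma^iG/K_+\wedge N\right)\cong\pi_{*-i}^KN
\end{equation}
is onto.
\end{lem}

\begin{proof}
The map \eqref{top} takes $u_ix$ to the restriction of $x\in\pi_*^GN$. So it is enough to prove the first of the following two statements. We prove both, for all $V$, by induction on $|G|$.
\begin{enumerate}
\item[(a)] The restriction $\pi_*^GN\to\pi_*^LN$ is onto for every proper subgroup $L$.
\item[(b)] Let $V=\chi_1\oplus\cdots\oplus\chi_k$, where each $\chi_j$ is irreducible or has trivial action. Then $\pi_*^GN$ is spanned by the products $v_1\cdots v_kx$ with $v_j\in\pi_*^G(S^{\chi_j}\wedge H_G)$ and $x\in\pi_*^GM$.
\end{enumerate}
By (b) for $L$, the group $\pi_*^LN$ is spanned by such products. Each factor is a restriction from $G$. This proves (a) for $G$.

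By (a), the subgroup $u_i\cdot\pi_*^GN$ maps onto the target of \eqref{top}. The long exact sequences of \eqref{cells} then give $\pi_*^G(S^\chi\wedge N)=\sum_{i=0}^{\epsilon}u_i\cdot\pi_*^GN$. Adding a trivial summand to $V$ only suspends $N$. So (b) for $G$ follows by induction on $k$.
\end{proof}

\begin{lem}\label{les}
Let $M$ be split, let $V$ be a virtual representation, and put $N=S^V\wedge M$. Up to a shift of the internal degree, the first two maps of \eqref{cells} induce exact sequences
\[\HH^{j-1}_K(N)\to\HH^j_G\left(S^\chi_{i-1}\wedge N\right)\to\HH^j_G\left(S^\chi_i\wedge N\right).\]
\end{lem}

\begin{proof}
Since $K$ has index $p$, the restriction of $I$ to $K$ is the isotropy tower of $K$ shifted by one. So $\HH^j_G(G/K_+\wedge N)\cong\HH^{j-1}_K(N)$. It now suffices to show that the last map of \eqref{cells}, smashed with $N$, induces zero on isotropy complexes. The first two maps then give a short exact sequence of complexes.

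Consider the summand of \eqref{layers} indexed by $L$. If $L\not\le K$, then the target is trivial. Let $L\le K$. Since $G/L$ is a $p$-group, $S^{V^L}\wedge H$ is equivalent to a suspension of $H$ with trivial $G/L$-action. Hence $\Phi^LN=S^{V^L}\wedge\Phi^LM$ is a wedge of suspensions of $H$ with trivial action. So we need only show that
\[\widetilde H_*\left((S^\chi_i)_{hG/L}\right)\to H_{*-i}B(K/L)\]
is zero. For $i=1$, the next map in the long exact sequence is $H_*B(K/L)\to H_*B(G/L)$, which is split injective. For $i=2$, the Euler class of $\chi$ is not a zero divisor in $H^*B(G/L)$. Dually, the inclusion $S^0\to S^\chi$ is onto on the homology of homotopy orbits. In both cases the claim follows.
\end{proof}

\begin{thm}\label{vanishing}
If $M$ is split and $V$ is a virtual representation, then
\[\HH^j\left(S^V\wedge M\right)=0\qquad\text{for }j>d(V).\]
\end{thm}

\begin{proof}
Put $N=S^V\wedge M$. We use induction on $|G|$. The statement is clear for the trivial group.

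Suppose first that $d(V)=0$. After suspending, we may assume that $V$ is an actual representation. We claim that for every $\chi$, every $i$ and every $j\ge1$, the first map in Lemma \ref{les} is zero. For $j\ge2$ its source vanishes by induction. For $j=1$, the induction hypothesis shows that the spectral sequence of the isotropy tower of $N|_K$ collapses onto $\HH_K^0(N)$. So every element of the source is represented by some
\[z\in\pi_*^G\left(I_1\wedge\Sigma^{i-1}G/K_+\wedge N\right)=\pi_*^G\left(\Sigma^{i-1}G/K_+\wedge N\right).\]
Let $z'$ be the image of $z$ in $\pi_*^G(I_1\wedge S^\chi_{i-1}\wedge N)$. By Lemma \ref{onto}, $z'$ maps to zero in $\pi_*^G(S^\chi_{i-1}\wedge N)$. Hence $z'$ comes from $\gr^0I\wedge S^\chi_{i-1}\wedge N$, and its image in $C^1$ is a coboundary. This proves the claim.

It follows that $\HH^j(N)\to\HH^j(S^\chi\wedge N)$ is injective for $j\ge1$. Iterating and passing to the colimit, we find that $\HH^j(N)$ injects into $\HH^j(S^{\infty W}\wedge N)$. The latter group is zero, because $\gr^jI\wedge S^{\infty W}\simeq*$ for $j\ge1$.

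In general, we use a second induction on $\dim V^-$. If $d(V)>0$, choose a nontrivial irreducible summand $\chi$ of $V^-$. Its kernel $K$ contains $\ker V^-$, so $d(V|_K)\le d(V)-1$. Let $j>d(V)$. Then $\HH^{j-1}_K(N)=0$ by the first induction. By Lemma \ref{les}, $\HH^j(N)$ injects into $\HH^j(S^{V+\chi}\wedge M)$. This vanishes by the second induction, as $d(V+\chi)\le d(V)$.
\end{proof}

\begin{cor}\label{rows}
For all $s$, we have $\HH^j(\gr^sT^{\gen}(S^V))=0$ for $j>d(V)$, and $\HH^j(\gr^sT^h(S^V))=0$ for $j>0$.
\end{cor}

\begin{proof}
Apply Theorem \ref{vanishing}. In the Borel case, first use the Thom isomorphism $S^V\wedge\gr^sT^h_G\simeq\Sigma^{\dim V}\gr^sT^h_G$.
\end{proof}

\section{A matching lemma}\label{sec-lemma}
This section explains what an interleaving says about differentials. The argument is that of Bauer and Lesnick \cite{bl} for persistence modules over a field. We include it because our groups are not vector spaces.

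Let $Y$ be a tower. Let $\mathcal D_k(Y)$ be the multiset of pairs $(a,b)$, with $0\le a<b$, in which $(a,b)$ has multiplicity equal to the rank of the differential $d_{b-a}$ from stem $k+1$ and filtration $a$ to stem $k$ and filtration $b$. We call $b-a$ the length of the pair.

\begin{lem}\label{matching}
Let $Y$ and $Z$ be towers whose $E_1$-terms are finite $\F$-vector spaces in each bidegree, and let $f:Y\to Z$, $g:Z\to Y(d)$ be a $d$-interleaving. There is a bijection $(a,b)\mapsto(a',b')$ from a submultiset of $\mathcal D_k(Y)$ to a submultiset of $\mathcal D_k(Z)$ such that
\[0\le a'-a\le d,\qquad0\le b'-b\le d.\]
Both submultisets contain all pairs of length greater than $d$.
\end{lem}

\begin{proof}
Let $M$ be an inverse system of finite abelian $p$-groups with $M_s=0$ for $s\le0$. For $a\le b$, let $r(a,b)$ be the composition length of $\lambda^{b-a}M_b\subset M_a$. Put
\begin{align*}
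u_M(a,b)&=r(a+1,b)-r(a,b)=\operatorname{length}\left(\ker\lambda\cap\lambda^{b-a-1}M_b\right)&&(a<b),\\
w_M(a,b)&=r(a,b)-r(a,b+1)=\operatorname{length}\left(\lambda^{b-a}M_b/\lambda^{b-a+1}M_{b+1}\right)&&(a\le b).
\end{align*}
Define the multiset of \emph{bars} of $M$ by giving $(a,b)$ the multiplicity
\[u_M(a,b)-u_M(a,b+1)=w_M(a+1,b)-w_M(a,b)\ge0,\]
and giving $(a,\infty)$ the multiplicity $\lim_bu_M(a,b)$. Then $u_M(a,b)$ counts the bars $(a,b_0)$ with $b_0\ge b$, and $w_M(a,b)$ counts the bars $(a_0,b)$ with $a_0<a$.

Now take $M_s=\ker(\pi_kY_s\to\pi_kY_0)$. This is finite, being a quotient of $\pi_{k+1}(Y_0/Y_s)$. The connecting map sends $\pi_{k+1}\gr^aY$ onto $\ker\lambda\subset M_{a+1}$. An element is a cycle for $d_1,\dots,d_r$ exactly when its image is divisible by $\lambda^r$. So the finite bars of $M$ form $\mathcal D_k(Y)$. Define $N$ from $Z$ in the same way, and let $M'=f(M)\subset N$.

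The maps $f$ and $g$ give surjections $\lambda^{b-a}M_b\to\lambda^{b-a}M'_b\to\lambda^{b-a+d}M_b$. Therefore
\[w_M(a-d,b)\le w_{M'}(a,b)\le w_M(a,b).\]
Fix $b<\infty$. List the bars $(a_i,b)$ of $M$ and the bars $(a_i',b)$ of $M'$ in increasing order of their first entries. The inequalities show that if $a_i'$ exists, then so does $a_i$, and $a_i\le a_i'\le a_i+d$. They also show that $a_i'$ exists whenever $a_i+d<b$. Match the $i$th bars of the two lists.

Similarly, the inclusions $\lambda^dN_{b+d}\subset M'_b\subset N_b$ give
\[u_N(a,b+d)\le u_{M'}(a,b)\le u_N(a,b).\]
Fix $a$. List the bars $(a,b_i)$ of $M'$ and the bars $(a,b_i')$ of $N$ in decreasing order of their second entries. If $b_i$ exists, then so does $b_i'$, and $b_i\le b_i'\le b_i+d$. Also $b_i$ exists whenever $b_i'>a+d$. Match the $i$th bars again. Finite bars are matched with finite bars.

Every finite bar of $M'$ is matched on both sides. Composing the two matchings proves the lemma.
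\end{proof}

\section{The Borel and genuine $G$-equivariant Adams spectral sequences}\label{sec-genuine}
We can now establish diagram \eqref{zigzag} and derive its consequences.

\begin{thm}\label{main}
Let $G$ be an elementary abelian $p$-group.
\begin{enumerate}
\item For every finite $G$-spectrum $X$, the maps
\[\Delta T^{\cl}(X)\to\Delta T^{\gen}(X)\to\Delta T^h(X)\]
are $E_2$-equivalences.
\item For every virtual representation $V$ and every $d\ge d(V)$, the maps
\[\Delta_dT^{\gen}(S^V)\to\Delta T^{\gen}(S^V)\quad\text{and}\quad T^h(S^V)\to\Delta T^h(S^V)\]
are $E_2$-equivalences.
\end{enumerate}
In particular, from $E_2$ on, the Borel Adams spectral sequence for $S^V$ is isomorphic to the spectral sequences of $\Delta_dT^{\gen}(S^V)$ and of $\Delta T^{\cl}(S^V)$. The three filtrations of the abutment coincide.
\end{thm}

\begin{proof}
Let $K\le G$, and choose a retraction $q:G\to K$. Let $T$ be any of the three towers. By \eqref{split}, $\Phi^KT_G$ is equivalent to $\Phi^KT_K$ with trivial $G/K$-action. Hence
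\begin{equation}\label{orbits}
\left(\Phi^KT(X)\right)_{hG/K}\simeq\left(\Phi^KX\right)_{hG/K}\wedge\Phi^KT_K,
\end{equation}
compatibly with the maps between the three towers. Apply Lemma \ref{geometric} and Theorem \ref{colimit} to the group $K$ and the spectrum $Z=(\Phi^KX)_{hG/K}$. They show that these maps induce isomorphisms on $E_2$. So (1) follows from Lemma \ref{formal}(3).

Part (2) follows from Corollary \ref{rows} and Lemma \ref{formal}(2). The claim about filtrations is Lemma \ref{exactfil}.
\end{proof}

When $d(V)=0$, the genuine tower needs no modification, and we can identify its spectral sequence. For a spectrum $B$, write $E_r(B)$ for its classical Adams spectral sequence.

\begin{thm}\label{positive}
If $d(V)=0$, then $T^{\gen}(S^V)\to T^h(S^V)$ is an $E_2$-equivalence. For $r\ge2$ there are isomorphisms, compatible with the differentials,
\[E_r^{s,t}\left(T^{\gen}(S^V)\right)\cong E_r^{s,t}\left(T^h(S^V)\right)\cong\bigoplus_{K\le G}E_r^{s-c(K),\,t-c(K)}\left(B(G/K)^{V^K}\right).\]
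\end{thm}

\begin{proof}
The first claim follows from Theorem \ref{main} with $d=0$ and the naturality of $Y\to\Delta Y$. It remains to identify $\Delta T^{\cl}(S^V)$. After suspending, $V$ is an actual representation. The tom Dieck splitting
\[(\Sigma^\infty B)^G\simeq\bigvee_{K\le G}\Sigma^\infty(B^K)_{hG/K}\]
is natural in the based $G$-space $B$ \cite[Ch.~V]{lms}. For $B=I_j\wedge S^V$, the summand indexed by $K$ is $B(G/K)^{V^K}$ if $j\le c(K)$, and is trivial otherwise. Fixed points commute with colimits and with smashing with an inflated spectrum. Therefore
\[\left(\Delta T^{\cl}(S^V)\right)^G\simeq\bigvee_{K\le G}B(G/K)^{V^K}\wedge\left(\Sp\wedge\overline H^{\wedge\bullet}\right)(c(K)).\qedhere\]
\end{proof}

Next we compare the filtrations in general.

\begin{thm}\label{filtration}
Let $G$ be elementary abelian of rank $n$.
\begin{enumerate}
\item If $X$ is a finite $G$-spectrum and $x\in\pi_*^G(X\wedge\Sp)$, then
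\[\AF^{\cl}(x)\le\AF^{\gen}(x)\le\AF^h(x)\le\AF^{\cl}(x)+n.\]
\item If $X=S^V$, then $\AF^h(x)\le\AF^{\gen}(x)+d(V)$.
\item For each $0\le d\le n$, there are $V$ with $d(V)=d$ and $\theta\in\pi_*^G(S^V\wedge\Sp)$ such that $\AF^{\gen}(\theta)=0$ and $\AF^h(\theta)=d$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The maps $T^{\cl}\to T^{\gen}\to T^h\to\Delta T^h$ do not lower filtration. By Theorem \ref{main}(1) and Lemma \ref{exactfil}, $x$ has the same filtration in $\Delta T^h$ as in $\Delta T^{\cl}$. The latter is at most $\AF^{\cl}(x)+n$ by Lemma \ref{formal}(1).

(2) By Theorem \ref{main}, $\AF^h(x)$ is the filtration of $x$ in $\Delta_{d(V)}T^{\gen}$. Apply Lemma \ref{formal}(1).

(3) Let $U$ be the sum of the characters $\omega_\ell$ for $d$ independent lines $\ell$, and put $V=-U$. Let $\theta:S^U\to S^{2d}$ raise each complex coordinate to the $p$th power. This map identifies $S^U/G$ with $S^{2d}$. Bredon cohomology with constant coefficients is the cohomology of the orbit space, so $H_G$ detects $\theta$. Thus $\AF^{\gen}(\theta)=0$.

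On homotopy orbits, $\theta$ is a composite of $d$ maps of Thom spectra over $BG$, each of degree $p$ on the fibers. Each of them kills the Thom class, and so is zero in mod $p$ cohomology. By \eqref{borel}, $\AF^h(\theta)\ge d$. Equality holds by (2).
\end{proof}

The same bound controls the differentials.

\begin{thm}\label{differentials}
Let $d=d(V)$, and fix $k\in\mathbb Z$. There is a bijection $(a,b)\mapsto(a',b')$ from a submultiset of $\mathcal D_k(T^{\gen}(S^V))$ to a submultiset of $\mathcal D_k(T^h(S^V))$ such that
\[0\le a'-a\le d,\qquad0\le b'-b\le d.\]
Both submultisets contain all pairs of length at least $d+2$.
\end{thm}

\begin{proof}
Put $Y=T^{\gen}(S^V)$. Each $\Phi^KH_K$ is connective with finite homotopy groups, because $\pi_i^K(S^{mW}\wedge H_K)$ is finite and stabilizes as $m$ grows, where $W$ is formed for the group $K$. By \eqref{layers} and \eqref{orbits}, the $E_1$-terms of $Y$ and $\Delta_dY$ are therefore finite $\F$-vector spaces in each bidegree. Apply Lemma \ref{matching} to the interleaving of Lemma \ref{formal}(1).

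By Theorem \ref{main}, $\mathcal D_k(\Delta_dY)$ and $\mathcal D_k(T^h(S^V))$ have the same pairs of length at least $2$. Discard every match which involves a pair of length $1$. The matching changes lengths by at most $d$, so only pairs of length at most $d+1$ are lost.
\end{proof}

Finally we turn to the $E_2$-terms. Let $\mathrm{NC}$ be the kernel of the geometric fixed point map
\[E_1\left(T^{\gen}(S^V)\right)\to E_1\left(\Phi^GT^{\gen}(S^V)\right),\]
and let $\mathrm{PC}$ be the quotient complex $E_1(T^{\gen}(S^V))/\mathrm{NC}$.

\begin{thm}\label{rankone}
Suppose that $d(V)\le1$, as is always the case for $G=C_p$. There is a long exact sequence
\[\cdots\to H^{s,t}(\mathrm{PC})\to E_2^{s,t}\left(T^h(S^V)\right)\to H^{s-1,t-1}(\mathrm{NC})\xrightarrow{\delta}H^{s+1,t}(\mathrm{PC})\to\cdots,\]
in which $\delta$ is the composite
\[H^{s-1,t-1}(\mathrm{NC})\to E_2^{s-1,t-1}\left(T^{\gen}(S^V)\right)\xrightarrow{d_2}E_2^{s+1,t}\left(T^{\gen}(S^V)\right)\to H^{s+1,t}(\mathrm{PC}).\]
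\end{thm}

\begin{proof}
Put $Y=T^{\gen}(S^V)$ and $Z=\Delta_1Y$, and let $f,g$ be the $1$-interleaving of Lemma \ref{formal}(1). By Theorem \ref{main}, $E_2(Z)$ is the Borel $E_2$-term. Let $A=E_1(\Phi^GY)$ and $B=E_1(I_1\wedge Y)$. Isotropy separation gives a long exact sequence of complexes
\[\cdots\to B\xrightarrow{\iota}E_1(Y)\xrightarrow{\phi}A\xrightarrow{\partial}B\to\cdots,\]
with $\mathrm{NC}=\operatorname{im}\iota$ and $\mathrm{PC}\cong\ker\partial$.

By \eqref{double}, $E_1(Z)$ is the total complex of $\partial:A\to B$, so $E_1^s(Z)=A^s\oplus B^{s-1}$. On $E_1$ we have $f=(\phi,0)$ and $g(a,b)=\iota b$. Thus $f$ identifies $\mathrm{PC}$ with a subcomplex of $E_1(Z)$, and $g$ induces a surjection $E_1(Z)/\mathrm{PC}\to\mathrm{NC}$ of bidegree $(-1,-1)$. Its kernel is the total complex of the isomorphism $A/\ker\partial\to\operatorname{im}\partial$, which is acyclic. This gives the long exact sequence.

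To compute $\delta$, let $z\in\mathrm{NC}^{s-1}$ be a cycle. Lift it to a cycle of $E_1(Z)/\mathrm{PC}$, represented by $x\in E_1^s(Z)$. Then $d_1x\in\mathrm{PC}$, and $\delta[z]=[d_1x]$. Let $x'\in\pi_*^GZ_{s+1}$ be the image of $x$ under the connecting map.

The spectrum $Z_{s+1}$ is the pushout of $Y_{s+1}\leftarrow I_1\wedge Y_{s+1}\to I_1\wedge Y_s$. So $Z_{s+1}/Y_{s+1}\simeq I_1\wedge\gr^sY$, and the image of $x'$ in this quotient is the $B$-component of $d_1x$. That component is zero. Hence $x'=f(y)$ for some $y\in\pi_*^GY_{s+1}$. The connecting map of $Y$ takes $z=g(x)$ to $g(x')=\lambda y$. Therefore $d_2[z]$ is represented by the image $\bar y\in E_1^{s+1}(Y)$ of $y$. Since $f(\bar y)=d_1x$, the formula for $\delta$ follows.
\end{proof}

\begin{rmk}
For $G=C_2$, the genuine $E_1$-term is free over the coefficient ring of $H_{C_2}$, and the negative cone of that ring is the part killed by powers of the Euler class \cite{hk}. So $H^*(\mathrm{NC})$ and $H^*(\mathrm{PC})$ are the negative and positive cone summands of the genuine $E_2$-term, and Theorem \ref{rankone} specializes to \cite[Thm.~6.2]{ma}. For general $V$, the long exact sequence is replaced by a spectral sequence of the double complex \eqref{double},
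\[H^s\left(\HH^j\left(\gr^\bullet T^{\gen}(S^V)\right)\right)\Longrightarrow E_2^{s+j}\left(T^h(S^V)\right),\]
which is concentrated in $0\le j\le d(V)$. For $d(V)\ge2$ we do not claim that its input is determined by the genuine $E_2$-term alone.
\end{rmk}

\section{Groups which are not elementary abelian}\label{sec-other}
For elementary abelian $G$, Theorem \ref{filtration} gives $\AF^{\gen}=\AF^h$ on $\pi_*^G\Sp$. Here we show that for every other $p$-group the two filtrations are not even a bounded distance apart. The cause is the nilpotence of an Euler class, which also drives Carlsson's induction \cite{car}.

\begin{thm}\label{unbounded}
Let $G$ be a finite $p$-group which is not elementary abelian. There are classes $x_i\in\pi_*^G\Sp$, in integer degrees, with $\AF^{\gen}(x_i)\le3$ and $\AF^h(x_i)\to\infty$.
\end{thm}

\begin{proof}
Let $U$ be the reduced real regular representation. Every proper subgroup fixes a nonzero vector of $U$. So the mod $p$ Euler class of $U$ restricts to zero on all elementary abelian subgroups. By Quillen's theorem \cite{qui}, such a class is nilpotent. Say its $\nu$th power is zero. Then $BG^{jU}\to BG^{(j+\nu)U}$ is zero in mod $p$ cohomology for every $j$.

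Let $\alpha\in\pi_kS^0$ with $k>0$. Its norm \cite{hhr} is a $G$-map $N\alpha:S^{k+kU}\to S^0$ with $\Phi^GN\alpha=\alpha$. Let $x$ be the composite
\[S^k\to S^{k+kU}\xrightarrow{N\alpha}S^0\to\Sp.\]
Then $\Phi^Gx=\alpha$. By Lemmas \ref{geometric} and \ref{exactfil}, $\AF^{\gen}(x)$ is at most the classical Adams filtration of $\alpha$. On the other hand, the map $\Sigma^kBG_+\to\Sp$ corresponding to $x$ factors through $\Sigma^kBG_+\to\Sigma^kBG^{kU}$. Hence $\AF^h(x)\ge\lfloor k/\nu\rfloor$.

It remains to find classes $\alpha$ of Adams filtration at most $3$ in arbitrarily high stems. For $p=2$, take Mahowald's classes $\eta_i$, which are detected by $h_1h_i$ \cite{mah}. For odd $p$, take Cohen's classes $\zeta_i$, which are detected by $h_0b_i$ \cite{coh}.
\end{proof}

\section{On the $\rho$-Bockstein spectral sequence}\label{sec-rho}
We end with the $\rho$-Bockstein spectral sequence $\Ext_{\mathbb C}[\rho]\Rightarrow\Ext_{\mathbb R}$, which runs from $\mathbb C$-motivic to $\mathbb R$-motivic $\Ext$ at $p=2$. Consider a differential from $\tau^i\rho^j\alpha$ to $\tau^{i'}\rho^{j'}\beta$, where $\alpha$ and $\beta$ are $\tau$-periodic and not divisible by $\tau$. Ma conjectured that $i\ge i'$, in order to compare two naming systems for the negative cone \cite[Conj.~7.7]{ma}. Isaksen's computations give a counterexample.

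We use the following facts from \cite{isa}. The class $x\in\Ext_{\mathbb C}$ in stem $37$ and filtration $5$ has weight $20$. The classes $h_0^3x$ and $h_0e_0g$ are $\tau$-periodic and not divisible by $\tau$, and
\[h_0\cdot h_0^3x=\tau^2h_0e_0g.\]

\begin{prop}
For all large $k$ there is a nonzero $\rho$-Bockstein differential
\[d_1\left(\tau^{2k+1}h_0^3x\right)=\rho\,\tau^{2k+2}h_0e_0g.\]
\end{prop}

\begin{proof}
After inverting $\tau$, the weight $w$ part of the spectral sequence is the algebraic Atiyah--Hirzebruch spectral sequence of $\mathbb{RP}_{-\infty}^{-w-1}$, with the coefficient of $\rho^0$ on the top cell \cite[Thm.~3.5 and \S7]{ma}. For even $w$, the top cell is attached to the next one by a map of degree zero. So $d_1(h_0^3x)$ is killed by a power of $\tau$. Since $d_1$ is a derivation and $d_1(\tau)=\rho h_0$, for large $k$ we get
\[d_1\left(\tau^{2k+1}h_0^3x\right)=\rho\,\tau^{2k}h_0^4x=\rho\,\tau^{2k+2}h_0e_0g.\qedhere\]
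\end{proof}

This refutes the conjectured inequality. It does not decide the statement about names which that inequality was meant to imply.

\end{document}
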